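\documentclass[12pt,fleqn]{amsart}
\usepackage{amssymb,enumerate,hyperref}

\newcommand{\wrn}{\protect{\mbox{\sc WRN}}}
\newcommand{\wrnb}{\protect{\mbox{\sc WRN(B)}}}
\newcommand{\corson}{\protect{\mbox{\sc Corson}}}
\newcommand{\zd}{\protect{\mbox{\sc zerodimensional}}}
\newcommand{\MA}{\mathrm{MA}_{\omega_1}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\cofN}{\operatorname{cof}(\mathcal N)}
\newcommand{\eps}{\varepsilon}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\osc}{osc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[Compacta orthogonal to WRN]{Compact spaces orthogonal to\\
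weakly Radon-Nikod\'ym compacta}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A compact space belongs to $\wrn^\perp$ if all its weakly Radon-Nikod\'ym
continuous images are metrizable. Avil\'es, Mart\'{\i}nez-Cervantes and Plebanek
asked whether this class can contain a nonmetrizable Corson compactum. We prove
that it does if and only if $\MA$ fails, and we find in ZFC a nonmetrizable first
countable Rosenthal compactum in the class. We then look for nonmetrizable spaces
all of whose closed subspaces are in $\wrn^\perp$. There is a Corson compact
example if $\cofN=\omega_1$, and there is a split compact example if and only if
$\bb=\omega_1$.
\end{abstract}

\maketitle

\section{Introduction}

Following Glasner and Megrelishvili \cite{GM}, one calls a compact space weakly
Radon-Nikod\'ym ($\wrn$) if it embeds into $(X^*,weak^*)$ for a Banach space $X$
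without isomorphic copies of $\ell_1$. Avil\'es, Mart\'{\i}nez-Cervantes and
Plebanek \cite{AMP} attached to every class $\mathcal C$ of compacta two
orthogonal classes. A compact space is in $\mathcal C^\perp$ if it has no
nonmetrizable continuous image in $\mathcal C$, and it is in
$\mathcal C^{(\perp)}$ if all its closed subspaces are in $\mathcal C^\perp$.
A class is \emph{nontrivial} if it has a nonmetrizable member.

The orthogonal of the class of Eberlein compacta consists of the $ccc$ spaces,
and $\wrn^\perp$ is the counterpart of that chain condition in which independent
sequences take the place of centered ones. In Banach space terms,
$K\in\wrn^\perp$ means that every bounded nonseparable subset of $C(K)$ contains
a sequence equivalent to the basis of $\ell_1$.

The nonmetrizable members of $\wrn^\perp$ exhibited in \cite{AMP} are the dyadic
ones. More is proved there about the Boolean version $\wrnb^\perp$, which
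consists of the zero-dimensional compacta in which every uncountable family of
clopen sets contains an infinite independent sequence. Namely, the adequate
closure of every $ccc$ compact set $K\sub 2^\kappa$ is in $\wrnb^\perp$, so this
class contains a nonmetrizable Corson compactum when $\MA$ fails
\cite[Theorem 5.3 and Corollary 5.4]{AMP}. However, a space in $\wrnb^\perp$ need
not be in $\wrn^\perp$ \cite[Corollary 6.3]{AMP}. It was left open whether these
adequate closures are in $\wrn^\perp$, and whether $\corson\cap\wrn^\perp$ is
even consistently nontrivial \cite[Problem 6.1]{AMP}. Our first result answers
both questions, the second one with the exact set-theoretic hypothesis.

\begin{theorem}\label{main:1}
The adequate closure of every $ccc$ compact set $K\sub[0,1]^\kappa$ belongs to
$\wrn^\perp$. The class $\corson\cap\wrn^\perp$ is nontrivial if and only if
$\MA$ fails.
\end{theorem}

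Martin's axiom turns the $ccc$ into the precaliber $\omega_1$ property. One might
expect that it similarly produces uncountable independent families in every
nonmetrizable space from $\wrn^\perp$. This is not the case.

\begin{theorem}\label{main:2}
In ZFC, $\wrn^\perp$ contains a nonmetrizable separable first countable Rosenthal
compactum. It is zero-dimensional and admits a two-to-one map onto the Cantor
set.
\end{theorem}

In particular, the uncountable Boolean algebra of \cite[Corollary 5.5]{AMP}, with
infinite independent sets in all uncountable subsets but with no uncountable
independent set, has a counterpart in ZFC.

The examples behind these theorems contain uncountable discrete subspaces, so
they are not in $\wrn^{(\perp)}$. For that class we prove the following. Here
$\cofN$ is the cofinality of the Lebesgue null ideal, and $\bb$ is the least size
of a subset of $\omega^\omega$ that is unbounded under eventual domination. Split
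compacta, considered by Koszmider \cite{Ko}, are recalled in
Definition~\ref{def:split}.

\begin{theorem}\label{main:3}
\begin{enumerate}[(a)]
\item If $\cofN=\omega_1$ then $\corson\cap\wrn^{(\perp)}$ is nontrivial.
\item The class $\wrn^{(\perp)}$ contains a nonmetrizable split compactum if and
only if $\bb=\omega_1$. The same equivalence holds for $\wrn^\perp$.
\item Under $\MA$, every space in $\wrn^{(\perp)}$ that admits a continuous
finite-to-one map into a metrizable space is metrizable.
\end{enumerate}
\end{theorem}

We do not decide whether $\wrn^{(\perp)}$ is nontrivial in ZFC. By (c), an
example in the presence of $\MA$ would be a counterexample to Fremlin's
conjecture on perfectly normal compacta.

Section~\ref{s:wp} translates orthogonality into a property of subsets of $C(K)$.
Section~\ref{s:corson} deals with Corson compacta and contains the proofs of
Theorem~\ref{main:1} and Theorem~\ref{main:3}(a). The space of
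Theorem~\ref{main:2} is defined in Section~\ref{s:zfc}. In Section~\ref{s:split}
we prove Theorem~\ref{main:3}(b); the construction also shows that
$\bb=\omega_1$ makes $\zd^{(\perp)}$ nontrivial. Martin's axiom and the remaining
problem are discussed in Section~\ref{s:ma}.

\section{Orthogonal classes and weakly precompact sets}\label{s:wp}

All spaces are Hausdorff, and density and separability of subsets of $C(K)$ refer
to the norm. A sequence of pairs $(A_n^0,A_n^1)$ of disjoint sets is
\emph{independent} if $\bigcap_{n<m}A_n^{\sigma(n)}\neq\emptyset$ for all $m$ and
$\sigma\in 2^m$. A sequence of functions $h_n\in C(K)$ is \emph{independent} if
for some $p<q$ the pairs $(\{h_n\le p\},\{h_n\ge q\})$ are independent.

A bounded set $W\sub C(K)$ is \emph{weakly precompact} if each sequence in $W$
has a pointwise convergent subsequence. By Rosenthal's theorem \cite{Ro74}, this
happens exactly when $W$ contains no independent sequence. The known
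characterization of $\wrn$ (see \cite{Ma} and \cite[Theorem 1.1]{AMP}) may
therefore be stated as follows.

\begin{theorem}\label{t:char}
A compact space $K$ is $\wrn$ if and only if some weakly precompact subset of
$C(K)$ separates the points of $K$.
\end{theorem}

In particular, closed subspaces of $\wrn$ spaces are $\wrn$. It is enough to
separate points by a countable union of weakly precompact sets $W_n$: we can
scale them into the unit ball, and then $\bigcup_n2^{-n}W_n$ is weakly
precompact.

\begin{lemma}\label{l:wp}
Let $K$ be compact and let $\lambda$ be an infinite cardinal. All $\wrn$
continuous images of $K$ have weight $\le\lambda$ if and only if all weakly
precompact subsets of $C(K)$ have density $\le\lambda$. In particular,
$K\in\wrn^\perp$ if and only if every bounded nonseparable subset of $C(K)$
contains an independent sequence.
\end{lemma}

\begin{proof}
For $W\sub C(K)$ let $K_W$ be the image of $K$ under the diagonal map into
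$\mathbb R^W$. By Theorem~\ref{t:char}, the $\wrn$ images of $K$ are, up to
homeomorphism, the spaces $K_W$ with $W$ weakly precompact. The set $W$ embeds
isometrically into $C(K_W)$, and each of its dense subsets separates the points
of $K_W$. Hence $K_W$ has weight $\le\lambda$ if and only if $W$ has density
$\le\lambda$.
\end{proof}

We shall often use the following observation. If $\theta$ maps $K$ continuously
into a metrizable space and all members of $W\sub C(K)$ are constant on the
fibers of $\theta$, then $W$ embeds isometrically into $C(\theta[K])$, and so is
separable.

The next lemma is our source of large weakly precompact sets. Given a continuous
surjection $\pi:K\to L$ of compact spaces, $h\in C(K)$ and $n\ge1$, put
\[E_n(h)=\{r\in L:\diam h[\pi^{-1}(r)]\ge 1/n\}.\]
These sets are closed and increase with $n$.

\begin{lemma}\label{l:b}
Let $\pi$ be a continuous surjection from a compact space $K$ onto a metric space
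$(L,d)$, and let $W\sub C(K)$ be a bounded set of size $<\bb$. Suppose that
\begin{enumerate}[(i)]
\item $E_n(h)$ is finite for all $h\in W$ and $n\ge1$;
\item the restriction of $W$ to each fiber of $\pi$ is weakly precompact.
\end{enumerate}
Then $W$ is a countable union of weakly precompact sets.
\end{lemma}

\begin{proof}
For $h\in W$ and $n,k\ge1$ there is an integer $m=m_h(n,k)>|E_n(h)|$ such that
$|h(x)-h(y)|<1/n$ whenever
\[\dist(\pi(x),E_n(h))\ge 1/k\quad\mbox{and}\quad d(\pi(x),\pi(y))\le 1/m\]
(the distance to the empty set is infinite). Indeed, the pairs $(x,y)$ violating
this requirement form compact sets which decrease with $m$ and have empty
intersection. As $|W|<\bb$, we can divide $W$ into countably many parts, on each
of which the functions $m_h$ are pointwise bounded.

Take a sequence $(h_j)$ from one part, with $m_{h_j}(n,k)\le m(n,k)$ for all
$j,n,k$. Passing to a subsequence, we may assume that for every $n$ the sets
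$E_n(h_j)$ are either eventually empty or converge in the Hausdorff metric to a
finite set. Let $Q\sub L$ be a countable dense set containing all these limit
sets. By (ii) we may also assume that $(h_j)$ converges pointwise on
$\pi^{-1}[Q]$.

Suppose that $\pi(x)\notin Q$ and fix $n$. There is $k$ such that
$\dist(\pi(x),E_n(h_j))\ge1/k$ for large $j$. Choose $y\in\pi^{-1}[Q]$ with
$d(\pi(x),\pi(y))\le1/m(n,k)$. Then $h_j(x)$ is eventually within $1/n$ of the
convergent sequence $h_j(y)$. Since $n$ was arbitrary, $h_j(x)$ converges.
\end{proof}

\section{Corson compacta and $\wrn^\perp$}\label{s:corson}

Call a compact set $K\sub[0,1]^\kappa$ \emph{adequate} if $x\cdot\chi_J\in K$
whenever $x\in K$ and $J\sub\kappa$. The \emph{adequate closure} of an arbitrary
compact set $K\sub[0,1]^\kappa$ is
\[\widetilde K=\{x\cdot\chi_J:x\in K,\ J\sub\kappa\}.\]
For $K\sub2^\kappa$ this is the space considered in \cite[Section 5]{AMP}.

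We write $c(K)$ for the least infinite cardinal bounding the sizes of disjoint
families of nonempty open subsets of $K$. The following fact is classical
(cf.\ Rosenthal \cite{Ro70}); we include its short proof.

\begin{lemma}\label{l:pf}
If $U_\alpha$, $\alpha<\lambda$, are nonempty open subsets of a compact space $K$
and $\lambda>c(K)$, then some point lies in $U_\alpha$ for infinitely many
$\alpha$.
\end{lemma}

\begin{proof}
Otherwise $K$ is covered by the closed sets
$K_n=\{x:|\{\alpha:x\in U_\alpha\}|\le n\}$. By the Baire theorem, every nonempty
open set contains a nonempty open set $G$ included in some $K_n$. If $x\in G$
lies in the largest possible number of the $U_\alpha$, then
$G\cap\bigcap\{U_\alpha:x\in U_\alpha\}$ meets only finitely many of them. Thus a
maximal disjoint family of nonempty open sets, each meeting only finitely many
$U_\alpha$, has dense union. This gives $\lambda\le c(K)$.
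\end{proof}

In the proof of \cite[Theorem 5.3]{AMP}, independence is obtained by switching
one coordinate for each clopen set. A continuous function may vary very little in
every single coordinate, so we switch off whole blocks of a $\Delta$-system
instead.

\begin{theorem}\label{t:adequate}
If $K\sub[0,1]^\kappa$ is adequate, then every $\wrn$ continuous image of $K$ has
weight at most $c(K)$. In particular, $K\in\wrn^\perp$ if and only if $K$ is
$ccc$.
\end{theorem}

\begin{proof}
Put $\lambda=c(K)^+$ and let $W\sub C(K)$ be a bounded set of density at least
$\lambda$. By Lemma~\ref{l:wp}, it suffices to find an independent sequence in
$W$.

There are $\eps>0$ and $h_\alpha\in W$, $\alpha<\lambda$, such that
$\|h_\alpha-h_\beta\|>8\eps$ for $\alpha\ne\beta$. By the Stone-Weierstrass
theorem, $\|h_\alpha-g_\alpha\|<\eps$ for some polynomial $g_\alpha$ with
rational coefficients in the coordinates from a finite set $s_\alpha\sub\kappa$.
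As $\lambda$ is regular and uncountable, we may assume that the sets $s_\alpha$
form a $\Delta$-system with root $R$. We may also assume that substituting $0$
for the variables outside $R$ turns every $g_\alpha$ into the same polynomial
$g$.

Since $\|g_\alpha-g_\beta\|>6\eps$ for $\alpha\neq\beta$, we have
$\|g_\alpha-g\|>3\eps$ for all but at most one $\alpha$. Thinning out again, and
changing the signs of all the functions if necessary, we find a rational number
$p$ such that all the open sets
\[U_\alpha=\{x\in K:g(x)<p,\ g_\alpha(x)>p+3\eps\},\qquad\alpha<\lambda,\]
are nonempty. By Lemma~\ref{l:pf} there are distinct indices $\alpha_n$ and a
point $x\in\bigcap_nU_{\alpha_n}$.

Given $I\sub\omega$, put $J=R\cup\bigcup_{n\in I}s_{\alpha_n}$ and
$y=x\cdot\chi_J\in K$. If $n\in I$ then $g_{\alpha_n}(y)=g_{\alpha_n}(x)$, so
$h_{\alpha_n}(y)>p+2\eps$. If $n\notin I$ then $s_{\alpha_n}\cap J=R$, so
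$g_{\alpha_n}(y)=g(x)$ and $h_{\alpha_n}(y)<p+\eps$. Hence $(h_{\alpha_n})$ is
independent.

Finally, in any compact space, $\tau\ge\omega$ disjoint nonempty open sets
support norm-one functions that form a weakly precompact set of density $\tau$.
So the bound $c(K)$ is optimal, and every space in $\wrn^\perp$ is $ccc$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:1}]
The set $\widetilde K$ is adequate and is a continuous image of
$K\times2^\kappa$. If $K$ is $ccc$ then so is this product, because $2^\kappa$
has precaliber $\omega_1$. Thus $\widetilde K\in\wrn^\perp$ by
Theorem~\ref{t:adequate}.

Under $\MA$ all $ccc$ Corson compacta are metrizable (see
\cite[Proposition 3.6]{AMP}), so $\corson\cap\wrn^\perp$ is trivial. If $\MA$
fails then, by a theorem of Todor\v{c}evi\'c and Veli\v{c}kovi\'c \cite{TV}, some
$ccc$ Boolean algebra contains a family $\{b_\alpha:\alpha<\omega_1\}$ of
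distinct nonzero elements with no uncountable centered subfamily. These elements
define a continuous map of the Stone space onto a $ccc$ compact set
$K\sub2^{\omega_1}$, and
\[\widetilde K=\{\chi_A:A\sub\omega_1,\ \{b_\alpha:\alpha\in A\}
\mbox{ is centered}\}.\]
All points of $\widetilde K$ have countable support, so
$\widetilde K\in\corson\cap\wrn^\perp$. It is not metrizable, as it contains the
discrete set $\{\chi_{\{\alpha\}}:\alpha<\omega_1\}$.
\end{proof}

For the hereditary class we use a version of Kunen's compact $L$-space
\cite{Ku}; see Kunen and van Mill \cite{KM} for constructions of this kind
without CH. The construction itself is not new, but we recall it because our
argument depends on the way the measure is divided.

A nonempty closed set is \emph{self-supporting} for a measure if all its nonempty
relatively open subsets have positive measure. For a Radon measure, every Borel
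set of positive measure contains such a set. Cicho\'n, Kamburelis and Pawlikowski
\cite{CKP} proved that $\cofN$ is the least size of an order-dense subset of the
Lebesgue measure algebra. A self-supporting set that is almost contained in a
closed set is contained in it. Consequently, if $\cofN=\omega_1$, then for every
Borel probability measure on a metrizable compactum there are
\begin{itemize}
\item Borel null sets $N_\eta$, $\eta<\omega_1$, such that every null set is
contained in one of them;
\item closed sets $P_\eta$, $\eta<\omega_1$, of positive measure, such that every
closed set of positive measure contains one of them.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{main:3}(a)]
We define compact sets $K_\alpha\sub2^\alpha$ with strictly positive Radon
probability measures $\mu_\alpha$, for $\alpha\le\omega_1$, so that the
restriction maps are measure preserving surjections. Start with a singleton and
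take inverse limits at limit stages. Once $\mu_\xi$ is defined for some
$\xi<\omega_1$, fix sets $N_{\xi,\eta},P_{\xi,\eta}\sub K_\xi$ as above. Let
$(\xi_\alpha,\eta_\alpha)_{\alpha<\omega_1}$ enumerate $\omega_1\times\omega_1$
with $\xi_\alpha\le\alpha$. At stage $\alpha$ choose a self-supporting set
\[S_\alpha\sub\{x\in K_\alpha:x|\xi_\alpha\in P_{\xi_\alpha,\eta_\alpha}
\mbox{ and }x|\xi\notin N_{\xi,\eta}\mbox{ for all }\xi,\eta\le\alpha\}.\]
Put $K_{\alpha+1}=(K_\alpha\times\{0\})\cup(S_\alpha\times\{1\})$, and define
$\mu_{\alpha+1}$ by dividing $\mu_\alpha|S_\alpha$ equally between the two copies
of $S_\alpha$.

Write $K=K_{\omega_1}$, $\mu=\mu_{\omega_1}$ and $\pi_\xi(x)=x|\xi$. Note that
$x\cdot\chi_\delta\in K$ for $x\in K$ and $\delta<\omega_1$. The construction
gives the following for every $\xi<\omega_1$.
\begin{enumerate}[(1)]
\item If $N\sub K_\xi$ is null, then there is $\delta<\omega_1$ such that all
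points of $\pi_\xi^{-1}[N]$ vanish on $[\delta,\omega_1)$.
\item If $P\sub K_\xi$ is closed and not null, then $\pi_\xi^{-1}[P]$ contains
one of the nonempty clopen sets $\{x\in K:x(\alpha)=1\}$.
\item If $B\sub K_\xi$ is Borel, then
$\mu\{x\in\pi_\xi^{-1}[B]:x(\xi)=1\}\le\mu_\xi(B)/2$.
\end{enumerate}
If $x\in K$ takes the value $1$ infinitely often below $\xi$, then $\{x|\xi\}$ is
null by (3), so $x$ has countable support by (1). Hence $K$ is Corson compact.
The clopen sets in (2) form a point-countable family indexed by $\omega_1$, so
uncountably many of them are distinct and $K$ is not metrizable.
\medskip

\noindent{\sc Claim.} $K\in\wrn^\perp$.
\medskip

Let $W\sub C(K)$ be weakly precompact. By dominated convergence, $W$ is
relatively compact in $L_1(\mu)$, so it has a countable $L_1$-dense subset. All
members of this subset depend on the coordinates below some $\delta<\omega_1$.
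Thus any $h\in W$ equals $u\circ\pi_\delta$ almost everywhere, for some Borel
function $u$ on $K_\delta$.

Define $v\in C(K_\delta)$ by $v(x|\delta)=h(x\cdot\chi_\delta)$ and fix $\eps>0$.
By uniform continuity there is a finite set $s\sub[\delta,\omega_1)$ such that
$|h(x)-v(x|\delta)|<\eps$ whenever $x|s=0$. If $B=\{|u-v|\ge\eps\}$, then the set
$\{x\in\pi_\delta^{-1}[B]:x|s=0\}$ is null, because $h\neq u\circ\pi_\delta$ on
it. On the other hand, applying (3) to the elements of $s$ in increasing order,
we see that its measure is at least $2^{-|s|}\mu_\delta(B)$. Hence $B$ is null.

It follows that $h=v\circ\pi_\delta$ almost everywhere, and so everywhere, as
$\mu$ is strictly positive. Therefore $W$ is separable and the claim is proved.
\medskip

Now let $F\sub K$ be closed and let $\theta$ map $F$ continuously onto a $\wrn$
space $Z$. Take a maximal disjoint family $\mathcal U$ of nonempty clopen subsets
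of $K$, each contained in $F$ or disjoint from $F$. It is countable and has dense
union. So $N=K\sm\bigcup\mathcal U$ is nowhere dense and equals $\pi_\xi^{-1}[P]$
for some $\xi<\omega_1$ and some closed $P\sub K_\xi$. By (2) the set $P$ is
null, and by (1) the space $N$ is metrizable.

Each $C\in\mathcal U$ contained in $F$ is a retract of $K$, and $\theta[C]$ is
$\wrn$, so $\theta[C]$ is metrizable by the claim. These sets together with
$\theta[F\cap N]$ cover $Z$. Thus the compact space $Z$ has a countable network
and is metrizable.
\end{proof}

\section{Rosenthal compacta and $\wrn^\perp$}\label{s:zfc}

A Rosenthal compactum is a space homeomorphic to a pointwise compact set of
functions of the first Baire class on a Polish space. For distinct sequences
$t,z$ we write $\Delta(t,z)=\min\{n:t(n)\ne z(n)\}$. The next example was
suggested by the behaviour of the branch functionals on Hagler's tree space
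\cite{Ha}, whose dual is a nonseparable Schur space.

\begin{proof}[Proof of Theorem~\ref{main:2}]
Consider the closed set
\[S=\{(z,w,v)\in2^\omega\times2^\omega\times2^{2^\omega}:
v(t)=w(\Delta(t,z))\mbox{ for all }t\ne z\}\]
and the map $\pi(z,w,v)=(z,w)$. The only coordinate not determined by $(z,w)$ is
$v(z)$. So the fiber over $(z,w)$ consists of two points $x_{z,w,i}$, where
$i=v(z)$. No countable set of coordinates separates the points of $S$, so $S$ is
not metrizable.

Each function $v$ has at most one point of discontinuity. Viewing $(z,w,v)$ as a
function on the topological sum $\omega\oplus\omega\oplus2^\omega$, we see that
$S$ is Rosenthal compact. The clopen sets
\[N_m(z,w,i)=\{(z',w',v')\in S:z'|m=z|m,\ w'|m=w|m,\ v'(z)=i\}\]
decrease to $\{x_{z,w,i}\}$, and hence form a countable base at that point. The
set $N_m(z,w,i)$ contains the preimage of the nonempty open set
\[\{(z',w'):\Delta(z,z')=m,\ w'|m=w|m,\ w'(m)=i\}.\]
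Therefore the preimage of a countable dense set is dense, and $S$ is separable.

Let $W\sub C(S)$ be bounded and nonseparable. Let $T$ be the set of those
$t\in2^\omega$ for which there are $w_t\in2^\omega$ and $h_t\in W$ such that
$h_t$ is not constant on $\pi^{-1}(t,w_t)$. All members of $W$ are constant on
the fibers of the map $(z,w,v)\mapsto(z,w,v|T)$, so $T$ is uncountable. For each
$t\in T$ there are rationals $p<q$, $i\in2$ and $m\in\omega$ such that
\[h_t<p\mbox{ on }N_m(t,w_t,i),\qquad h_t>q\mbox{ on }N_m(t,w_t,1-i).\]
Infinitely many $t$ share the same $p,q,i,m,t|m$ and $w_t|m$. Among them choose a
sequence $t_n$ converging to some $z$, so that $t_n\neq z$ and the numbers
$k_n=\Delta(t_n,z)$ are distinct. Note that $k_n\ge m$.

Given $\sigma\in2^\omega$, take $w$ with $w|m=w_{t_0}|m$ and $w(k_n)=\sigma(n)$
for all $n$. Then $x_{z,w,0}\in N_m(t_n,w_{t_n},\sigma(n))$ for every $n$. Hence
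$(h_{t_n})$ is independent, and $S\in\wrn^\perp$ by Lemma~\ref{l:wp}.
\end{proof}

\begin{corollary}
In ZFC there is an uncountable Boolean algebra that has no uncountable
independent subset, while each of its uncountable subsets contains an infinite
independent one.
\end{corollary}

\begin{proof}
Take the algebra of clopen subsets of $S$. Uncountably many characteristic
functions form a nonseparable set, so Lemma~\ref{l:wp} gives the second property.
An uncountable independent family would map $S$ onto $2^{\omega_1}$. This is
impossible, since continuous images of first countable compacta have countable
tightness.
\end{proof}

\section{Split compacta and $\wrn^{(\perp)}$}\label{s:split}

The following notion comes from Koszmider \cite{Ko}. We use the form given in
\cite[Definition 7.2]{AMP}, with a metrizable base space.

\begin{definition}\label{def:split}
Let $L$ and $Y$ be nonempty metrizable compacta, let $r_\xi$, $\xi<\kappa$, be
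distinct points of $L$, and let $f_\xi:L\sm\{r_\xi\}\to Y$ be continuous. The
associated \emph{split compactum} is
\[K=\{(r,y)\in L\times Y^\kappa:y(\xi)=f_\xi(r)\mbox{ whenever }r\ne r_\xi\}.\]
We denote by $\pi:K\to L$ and $p_\xi:K\to Y$ the projections, and put
$R_\xi=\pi^{-1}(r_\xi)$.
\end{definition}

The map $p_\xi$ is a homeomorphism of $R_\xi$ onto $Y$, and $p_\eta$ is constant
on $R_\xi$ for $\eta\ne\xi$. All the other fibers of $\pi$ are singletons.

A sufficient condition on the functions $f_\xi$ for $K$ to be $\wrn$ is given in
\cite[Theorem 7.5]{AMP}. Below $\bb$ no condition is needed.

\begin{proposition}\label{p:small}
Every split compactum with $\kappa<\bb$ is $\wrn$.
\end{proposition}

\begin{proof}
For each $u\in C(Y)$, Lemma~\ref{l:b} applies to
$W_u=\{u\circ p_\xi:\xi<\kappa\}$. Indeed, $E_n(u\circ p_\xi)\sub\{r_\xi\}$, and
on every fiber all but at most one of these functions are constant. Countably
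many sets $W_u$, together with countably many functions factoring through $\pi$,
separate the points of $K$.
\end{proof}

For the construction in the opposite direction we need a consequence of Moore's
solution of the $L$-space problem.

\begin{lemma}\label{l:moore}
There are functions $e_\beta,c_\beta:\beta\to\omega$, $\beta<\omega_1$, such that
\begin{enumerate}[(i)]
\item every $e_\beta$ is finite-to-one;
\item for every $\delta<\omega_1$ the set
$\{(e_\beta|\delta,c_\beta|\delta):\beta\ge\delta\}$ is countable;
\item if $A\sub\omega_1$ is uncountable and $k\in\omega$, then for all
sufficiently large $\delta<\omega_1$ and all $\beta\ge\delta$ we have
$k\in c_\beta[A\cap\delta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first recall what is needed from \cite[Sections 2, 4 and 5]{Mo}. One fixes
cofinal sets $C_\beta\sub\beta$ such that $C_\beta\cap\alpha$ is finite for
$\alpha<\beta$. The walk from $\beta$ to $\alpha$ is the sequence
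$\beta=\beta_0>\dots>\beta_l=\alpha$ given by
$\beta_{i+1}=\min(C_{\beta_i}\sm\alpha)$. Write
\[w(\alpha,\beta)=(C_{\beta_i}\cap\alpha)_{i<l}.\]
One also fixes finite-to-one functions $e_\beta:\beta\to\omega$, any two of which
differ at only finitely many points of their common domain. Moore defines a
natural number $\osc^*(\alpha,\beta)$ which is determined by $e_\alpha$,
$e_\beta|\alpha$ and $w(\alpha,\beta)$. He proves that for all uncountable
$A,B\sub\omega_1$ and every $k$ there are $\alpha\in A$ and $\beta\in B$ with
$\alpha<\beta$ and $\osc^*(\alpha,\beta)=k$. We put
$c_\beta(\alpha)=\osc^*(\alpha,\beta)$.

To check (ii), let $\alpha<\delta\le\beta$ and $w(\delta,\beta)=(F_i)_{i<l}$. If
all the $F_i$ are contained in $\alpha$, then the walk from $\beta$ to $\alpha$
follows the walk to $\delta$ and continues from $\delta$. Otherwise it follows
that walk up to the first $i$ with $F_i\not\sub\alpha$, and then moves to
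$\min(F_i\sm\alpha)$. In both cases $w(\alpha,\beta)$ is determined by $\alpha$,
$\delta$ and $w(\delta,\beta)$. Hence $c_\beta|\delta$ is determined by the pair
$(e_\beta|\delta,w(\delta,\beta))$, which has countably many possible values.

If the conclusion of (iii) holds for some $\delta$, it holds for all larger ones.
Suppose then that for every $\delta$ there is $\beta(\delta)\ge\delta$ with
$k\notin c_{\beta(\delta)}[A\cap\delta]$. For $i<\omega_1$ choose recursively
$\alpha_i\in A$ above all $\gamma_j$, $j<i$, and put
$\gamma_i=\beta(\alpha_i+1)$. If $\alpha_i<\gamma_j$ then $i\le j$, so
$\osc^*(\alpha_i,\gamma_j)\ne k$. This contradicts Moore's theorem.
\end{proof}

Assume now that $\bb=\omega_1$. Fix an unbounded sequence
$(r_\alpha)_{\alpha<\omega_1}$ in $\omega^\omega$ that is strictly increasing
under eventual domination; all its uncountable subsets are then unbounded. We
regard the $r_\alpha$ as points of the zero-dimensional metrizable compactum
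$L=(\omega+1)^\omega$. Let $Y$ be any metrizable compactum with at least two
points, and let $\{y_k:k\in\omega\}$ be dense in $Y$.

The space $L\sm\{r_\beta\}$ is partitioned into the clopen sets
$\{r:\Delta(r,r_\beta)=n\}$, and for each $n$ only finitely many $\alpha<\beta$
satisfy $e_\beta(\alpha)\le r_\beta(n)$. So there is a locally constant function
$f_\beta:L\sm\{r_\beta\}\to Y$ such that
\begin{equation}\label{e:f}
f_\beta(r_\alpha)=y_{c_\beta(\alpha)}\quad\mbox{whenever }\alpha<\beta
\mbox{ and }e_\beta(\alpha)\le r_\beta(\Delta(r_\alpha,r_\beta)).
\end{equation}
This way of comparing $e_\beta$ with $r_\beta$ is due to Todor\v{c}evi\'c
\cite{To89}. Let $K(Y)$ be the split compactum defined by the functions
$f_\beta$. It is not metrizable, since no countable set of coordinates separates
its points.

\begin{lemma}\label{l:key}
For every uncountable $X\sub\omega_1$ there are a nonempty set $D\sub X$, a
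function $g:D\to\omega$ and a sequence $\beta_n\in X\sm D$ such that
\begin{enumerate}[(i)]
\item for each $\alpha\in D$ we have $f_{\beta_n}(r_\alpha)=y_{g(\alpha)}$ for
almost all $n$;
\item for each $k$ the set $\{r_\alpha:\alpha\in D,\ g(\alpha)=k\}$ is dense in
$\{r_\alpha:\alpha\in D\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in\omega^{<\omega}$ put $X_t=\{\alpha\in X:t\sub r_\alpha\}$. After
removing countably many elements from $X$, every nonempty $X_t$ is uncountable.
By Lemma~\ref{l:moore}(iii) there is $\delta<\omega_1$ such that
\begin{equation}\label{e:onto}
c_\beta[X_t\cap\delta]=\omega\quad\mbox{whenever }X_t\ne\emptyset
\mbox{ and }\beta\ge\delta.
\end{equation}
By Lemma~\ref{l:moore}(ii) there are an uncountable set $B\sub X\sm\delta$ and
functions $e,c$ such that $e_\beta|\delta=e$ and $c_\beta|\delta=c$ for all
$\beta\in B$. The set $\{r_\beta:\beta\in B\}$ is unbounded, so the tree of its
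initial segments is not finitely branching. Hence there are $m$, $s\in\omega^m$
and $\beta_n\in B\cap X_s$ with $r_{\beta_n}(m)\to\infty$.

Put $D=X_s\cap\delta$ and $g=c|D$. Applying \eqref{e:onto} to $s$ and its
extensions, we get $D\ne\emptyset$ and (ii). If $\alpha\in D$ and $n$ is large,
then $\Delta(r_\alpha,r_{\beta_n})=m$ and $e(\alpha)\le r_{\beta_n}(m)$. So (i)
follows from \eqref{e:f}.
\end{proof}

\begin{theorem}\label{t:split}
Assume $\bb=\omega_1$. The nonmetrizable space $K(Y)$ is perfectly normal and
belongs to $\wrn^{(\perp)}$. If $Y$ is connected, then $K(Y)$ also belongs to
$\zd^{(\perp)}$.
\end{theorem}

\begin{proof}
Let $x_{\alpha,k}$ be the point of $R_\alpha$ at which $p_\alpha$ equals $y_k$.
As $m$ grows, the compact sets
\[N(\alpha,m,k)=\{x\in K(Y):\pi(x)|m=r_\alpha|m,\ p_\alpha(x)=y_k\}\]
decrease to $\{x_{\alpha,k}\}$. So each neighbourhood of $x_{\alpha,k}$ contains
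almost all of them. For $\alpha\ne\beta$ we have
\begin{equation}\label{e:in}
R_\alpha\sub N(\beta,m,k)\quad\mbox{whenever }r_\alpha|m=r_\beta|m
\mbox{ and }f_\beta(r_\alpha)=y_k.
\end{equation}
Fix a closed set $F\sub K(Y)$.
\medskip

\noindent{\sc Claim 1.} For all but countably many $\alpha$, either
$R_\alpha\sub F$ or $R_\alpha\cap F=\emptyset$.
\medskip

Otherwise there are $k,m$ and an uncountable set $X$, on which $r_\alpha|m$ is
constant, such that for $\alpha\in X$ the set $F$ meets $R_\alpha$ and misses
$N(\alpha,m,k)$. Lemma~\ref{l:key} yields distinct $\alpha,\beta\in X$ with
$f_\beta(r_\alpha)=y_k$. By \eqref{e:in}, $F$ meets $N(\beta,m,k)$, a
contradiction.
\medskip

\noindent{\sc Claim 2.} $F\in\wrn^\perp$.
\medskip

Let $W\sub C(F)$ be bounded and nonseparable. Let $X$ be the set of those
$\alpha$ for which some $h_\alpha\in W$ is not constant on $F\cap R_\alpha$. All
members of $W$ are constant on the fibers of $(\pi,(p_\alpha)_{\alpha\in X})$ in
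$F$, so $X$ is uncountable. Using Claim~1 and passing to an uncountable subset,
we may assume that $R_\alpha\sub F$ for $\alpha\in X$. We may further assume that
there are rationals $p<q$ and integers $k_0,k_1,m$ such that $r_\alpha|m$ is
constant on $X$ and, for all $\alpha\in X$,
\[h_\alpha<p\mbox{ on }F\cap N(\alpha,m,k_0),\qquad
h_\alpha>q\mbox{ on }F\cap N(\alpha,m,k_1).\]
In particular $y_{k_0}\ne y_{k_1}$.

Take $D$ and $(\beta_n)$ from Lemma~\ref{l:key}, and put
\[Z=\{r_\alpha:\alpha\in D\},\qquad
A_n^i=\{r\in Z:f_{\beta_n}(r)=y_{k_i}\}\quad(i=0,1).\]
The sets $A_n^i$ are open in $Z$, because $f_{\beta_n}$ is locally constant. By
the lemma, every nonempty open subset of $Z$ meets both $A_n^0$ and $A_n^1$ for
almost all $n$. We can therefore choose $n_0<n_1<\dots$ so that the pairs
$(A^0_{n_j},A^1_{n_j})$ are independent: at step $j$, apply this property to the
$2^j$ nonempty open intersections already obtained.

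If $r_\alpha\in A_n^i$, then $R_\alpha\sub F\cap N(\beta_n,m,k_i)$ by
\eqref{e:in}. Hence the sequence $(h_{\beta_{n_j}})_j$ is independent, and the
claim follows from Lemma~\ref{l:wp}.
\medskip

Claim 2 says that $K(Y)\in\wrn^{(\perp)}$. By Claim 1, $F$ is obtained from the
$G_\delta$ set $\pi^{-1}[\pi[F]]$ by removing relatively open subsets of
countably many compact metrizable fibers. So $F$ is a $G_\delta$ set.

Finally, let $Y$ be connected and let $\theta$ map $F$ continuously onto a
zero-dimensional space. Then $\theta$ is constant on each $R_\alpha$ contained in
$F$. By Claim 1 it factors through $\pi$ and countably many $p_\alpha$, so its
range is metrizable.
\end{proof}

Koszmider \cite{Ko} obtained a nonmetrizable split compactum in $\zd^{(\perp)}$
from a Lusin set, and another one consistently with Martin's axiom. The existence
of a Lusin set implies $\bb=\omega_1$, so the case $Y=[0,1]$ weakens the
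hypothesis of the first of these results.

\begin{proof}[Proof of Theorem~\ref{main:3}(b)]
If $\bb=\omega_1$, apply Theorem~\ref{t:split}. Suppose that $\bb>\omega_1$ and
that $K$ is a nonmetrizable split compactum. Then $\kappa\ge\omega_1$ and
$|Y|\ge2$. The projection of $K$ into $L\times Y^{\omega_1}$ is again a
nonmetrizable split compactum, and it is $\wrn$ by Proposition~\ref{p:small}.
Hence $K\notin\wrn^\perp$.
\end{proof}

\section{Between $\wrn^\perp$ and $\wrn^{(\perp)}$}\label{s:ma}

Among two-to-one preimages of metrizable compacta we have found a nonmetrizable
member of $\wrn^\perp$ in ZFC. When $\bb=\omega_1$ we have also found one in
$\wrn^{(\perp)}$, namely $K(\{0,1\})$. We now show that the second result needs
some additional axiom. The chain condition is verified by an accumulation point
argument of the kind used by Szentmikl\'ossy \cite{Sz} and Todor\v{c}evi\'c
\cite{To06}.

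\begin{proof}[Proof of Theorem~\ref{main:3}(c)]
Assume $\MA$. Let $K$ be a nonmetrizable compactum and let $\pi$ be a continuous
map with finite fibers from $K$ onto a metric space $L$. Points of $K$ are
$G_\delta$, so $K$ is first countable.

For $\alpha<\omega_1$ choose recursively points $x_\alpha\neq y_\alpha$ which are
not separated by $\pi$ or by any $h_\beta$, $\beta<\alpha$, and a continuous
$h_\alpha:K\to[0,1]$ with $h_\alpha(x_\alpha)=0$ and $h_\alpha(y_\alpha)=1$. Let
$\Phi_\alpha^\gamma$ be the fiber of the map $(\pi,(h_\beta)_{\beta<\gamma})$
containing $x_\alpha$. These sets are finite and decrease with $\gamma$, so for
every limit ordinal $\alpha$ we have $\Phi_\alpha^\alpha=\Phi_\alpha^\gamma$ for
some $\gamma<\alpha$. By Fodor's lemma, one $\gamma$ works for all $\alpha$ in an
uncountable set $A$. Replace $\pi$ by $(\pi,(h_\beta)_{\beta<\gamma})$ and $L$ by
the range of this map. Writing $r_\alpha=\pi(x_\alpha)$, we now have
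\begin{equation}\label{e:const}
h_\beta\mbox{ is constant on }\pi^{-1}(r_\alpha)\quad
\mbox{whenever }\beta<\alpha\mbox{ and }\alpha\in A.
\end{equation}

Put $r[a]=\{r_\alpha:\alpha\in a\}$. Fix a countable base $\mathcal B$ of $L$
that is closed under finite unions and contains $\emptyset$ and $L$. Let
$\mathbb P$ consist of the triples $(a,n,U)$ where $a\sub A$ is finite, $n\ge1$
and $r[a]\sub U\in\mathcal B$. Declare that $(a',n',U')$ extends $(a,n,U)$ if
$a'\supseteq a$, $n'\ge n$, $U'\sub U$ and
\[r_\alpha\notin E_n(h_\beta)\quad\mbox{for all }\alpha\in a'\sm a
\mbox{ and }\beta\in a.\]
This relation is transitive, since the sets $E_n(h)$ increase with $n$.
\medskip

\noindent{\sc Claim 1.} $\mathbb P$ is $ccc$.
\medskip

By the $\Delta$-system lemma it is enough to consider conditions
$(a\cup b_\xi,n,U)$, $\xi<\omega_1$, where the $b_\xi$ are nonempty and
$a<b_\xi<b_\eta$ elementwise for $\xi<\eta$. List as $(u_\xi(i),v_\xi(i))$,
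$i<m$, all pairs of points that lie in a common fiber $\pi^{-1}(r_\alpha)$ with
$\alpha\in b_\xi$. We may assume that $m$ does not depend on $\xi$.

Take $(u,v)\in K^m\times K^m$ such that each of its neighbourhoods contains
$(u_\xi,v_\xi)$ for uncountably many $\xi$. By \eqref{e:const},
$h_\beta(u(i))=h_\beta(v(i))$ for all $\beta<\omega_1$ and $i<m$. By first
countability, some sequence $(u_{\xi_j},v_{\xi_j})$ converges to $(u,v)$. Take
$\eta$ above all the $\xi_j$. If $\xi=\xi_j$ with $j$ large, then
\[|h_\beta(u_\xi(i))-h_\beta(v_\xi(i))|<1/n\quad
\mbox{for }\beta\in b_\eta,\ i<m.\]
This means that $r_\alpha\notin E_n(h_\beta)$ for $\alpha\in b_\xi$ and
$\beta\in b_\eta$. Together with \eqref{e:const}, it shows that
$(a\cup b_\xi\cup b_\eta,n,U)$ extends the conditions with indices $\xi$ and
$\eta$.
\medskip

\noindent{\sc Claim 2.} There are an uncountable $X\sub A$ and a closed
$P\sub L$ such that $r[X]\sub P$ and $P\cap E_n(h_\beta)$ is finite for all
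$\beta\in X$ and $n\ge1$.
\medskip

There is $q\in\mathbb P$ below which all the sets $\{(a,n,U):a\not\sub\delta\}$,
$\delta<\omega_1$, are dense. Otherwise Claim 1 would give a maximal antichain
and a single $\delta<\omega_1$ such that $a\sub\delta$ for all extensions
$(a,n,U)$ of its members. Then $(\{\alpha\},1,L)$ with $\alpha\in A\sm\delta$
would be incompatible with all of them.

For $\beta\in A$ and $n,k\ge1$, let $\mathcal D_{\beta,n,k}$ be the set of
conditions $(a',n',U')$ such that $n'\ge n$ and every point of
$\overline{U'}\cap E_n(h_\beta)$ is within $1/k$ of a point of
$r[a']\cap E_n(h_\beta)$. This set is closed under extensions. It is dense,
because $E_n(h_\beta)$ is closed and we can always increase $n'$ and shrink $U'$
around $r[a']$.

Let $G\ni q$ be a filter meeting all the sets of these two kinds, and put
\[X=\bigcup\{a:(a,n,U)\in G\},\qquad P=\bigcap\{\overline U:(a,n,U)\in G\}.\]
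Then $X$ is uncountable and $r[X]\sub P$. Given $\beta\in X$ and $n$, choose
$(a,n_0,U)\in G$ with $\beta\in a$ and $n_0\ge n$. For every $k$ this condition
has an extension $(a',n',U')\in G\cap\mathcal D_{\beta,n,k}$, and the definition
of the order gives $r[a']\cap E_n(h_\beta)\sub r[a]$. So every point of
$P\cap E_n(h_\beta)$ is within $1/k$ of the finite set $r[a]$, for every $k$.
Hence $P\cap E_n(h_\beta)\sub r[a]$, and the claim is proved.
\medskip

Put $F=\pi^{-1}[P]$ and $W=\{h_\beta|F:\beta\in X\}$. For $\beta<\alpha$ in $X$,
evaluation at $x_\alpha,y_\alpha\in F$ shows that
$\|h_\alpha|F-h_\beta|F\|\ge1/2$. As $\MA$ implies $\bb>\omega_1$,
Lemma~\ref{l:b} applies to $\pi|F$ and $W$. It yields an uncountable, hence
nonseparable, weakly precompact subset of $W$. By Lemma~\ref{l:wp},
$F\notin\wrn^\perp$.
\end{proof}

A space in $\wrn^{(\perp)}$ has no uncountable discrete subspace, since all its
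closed subspaces are $ccc$. By Szentmikl\'ossy's theorem \cite{Sz}, under $\MA$ a
compact space without uncountable discrete subspaces is perfectly normal. We
arrive at the following.

\begin{corollary}
Under $\MA$, every nonmetrizable member of $\wrn^{(\perp)}$ is a perfectly normal
compactum that has no continuous finite-to-one map into a metrizable space.
\end{corollary}

Fremlin's conjecture (see \cite{GrM} and \cite[Section 1]{Mo}) asserts that under
PFA every perfectly normal compactum has an at most two-to-one continuous map
into a metrizable space. To our knowledge it remains open. It would give a
positive answer to the question that we have to leave unsettled.

\begin{problem}
Is it consistent that every space in $\wrn^{(\perp)}$ is metrizable?
\end{problem}

\end{document}
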